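\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,listings}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ds}{PInA}
\newcommand{\op}[1]{\texttt{#1}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Ball}{\operatorname{Ball}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1.}}
\title{Sub-$O(\log d)$ Out-of-Order Sliding-Window Aggregation\\
in the Worst Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sliding-window aggregator maintains the time-ordered product of the recent
values in a stream under an associative operator. When values may arrive out of
order, the reference algorithm is FiBA. It inserts or evicts in amortized
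$O(\log d)$ time, where $d$ is the distance to the nearer end of the window.
However, a single operation can take time logarithmic in the window size, even
on in-order data, and a source that lags by a steady amount pays $\log d$ on
every value.

This paper presents \ds{}, a deterministic linear-space algorithm with
constant-time queries in which \emph{every} insert or evict takes $O(\log u)$
time. Here $u$ is Iacono's unified measure of locality: it is at most $d+2$, and
it is small whenever the timestamp is close to one that was used recently. Thus
FiBA's bound holds in the worst case, and a constant number of steadily
advancing sources cost $O(1)$ per value however far they lag. Evicting the $m$
oldest values takes worst-case $O(\log m)$ time, and range queries have no
separate cost for the size of the range. To our knowledge, the unified bound was
previously attained only in the amortized sense, even for dictionaries without
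aggregates. A lower bound on the number of operator applications shows that the
dependence on $u$ is optimal.
\end{abstract}

\section{Introduction}\label{sec:intro}

Streaming applications routinely summarize their most recent data, and they need
the summary to be current after each arrival. A common way to specify the summary
is by an associative operator, which may be neither commutative nor invertible.
For streams that arrive in timestamp order, the problem is settled: each window
change can be handled in worst-case constant time~\cite{daba}.

For out-of-order streams, Tangwongsan, Hirzel, and Schneider~\cite{fiba} gave the
finger B-tree aggregator, FiBA. Their main theorem bounds an insert or evict by
amortized $O(\log d)$ and worst-case $O(\log n)$ time, where $n$ is the window
size and $d$ is the distance to the nearer end of the window. They later added
bulk operations, again with amortized bounds~\cite{bulk}.

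Two costs remain. The first is latency: an operation with $d=0$ may rebalance
the whole height of the tree. The second is that $d$ measures how late a value
is, and lateness need not be disorder. A source that replays its backlog after
an outage has a large $d$ throughout, although each of its values lands beside
the one before.

This paper removes both costs with the \emph{pinned-interval aggregator} (\ds{}).
An operation that lies within distance $\delta$ of one of the $w$ most recently
used timestamps, or of an end of the window, takes $O(\log(w+\delta+2))$ time in
the worst case. We write $u$ for the least such value of $w+\delta+2$.
Theorem~\ref{thm:main} is the formal statement, and Table~\ref{tab:bounds}
compares the bounds.

\begin{table}[t]
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
 & FiBA, amortized & FiBA, worst case & \ds{}, worst case\\
\midrule
insert, evict & $O(\log d)$ & $O(\log n)$ & $O(\log u)$, $u\le d+2$\\
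insert at a steady lag & $O(\log d)$ & $O(\log n)$ & $O(1)$\\
evict the $m$ oldest & $O(\log m)$ & $O(\log n)$ & $O(\log m)$\\
insert $m$ sorted values & $O(m\log\frac dm)$ &
  $O(m\log\frac{m+n}m+\log d)$ & $O(m\log\frac dm)$\\
whole-window query & $O(1)$ & $O(1)$ & $O(1)$\\
range query &
  \multicolumn{2}{l}{$O(\log d_{\rm from}+\log d_{\rm to}+\log n_{\rm sub})$} &
  $O(\log u_{\rm from}+\log u_{\rm to})$\\
\bottomrule
\end{tabular}
\caption{Bounds for FiBA~\cite{fiba,bulk} and \ds{}. The queried range has
$n_{\rm sub}$ items. Logarithms inside $O(\cdot)$ are taken to be at least~$1$.}
\label{tab:bounds}
\end{table}

The quantity $\log u$ is the \emph{unified bound} from the literature on
dictionaries~\cite{iacono,bcdi}. Cao, Qi, and Wang~\cite{cqw} recently met it
with a binary search tree, and such a tree can carry aggregates. These results
bound the total cost of a sequence, and they allow an operation with constant $u$
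to take logarithmic time. What is new here is that the bound holds for each
operation separately. As far as we know, this is new for plain dictionaries too.

Our solution has three parts. First, as in earlier work on the unified bound, we
spread the window over levels of doubly exponential size. We arrange the
aggregates so that an update never involves a level above its own. Second, each
level holds intervals centered on recently used timestamps, so no fixed boundary
separates a timestamp from its neighbors. Third, each level follows the one below
it by slowly working through snapshots of it in the background. The heart of the
analysis shows that this suffices: a level sees only a small fraction of the
operations, yet it always holds the data they need in time.

The contribution is theoretical. We have not tuned the constants or implemented
the algorithm.

\section{Problem Statement: OoO SWAG with Locality}\label{sec:problem}

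This section defines the operations and the measure $u$. As an example, suppose
one sensor reports the even timestamps on time, while a second reports the odd
ones late. The window holds $1,2,\dots,1000$ and $1002,1004,\dots,3000$, and the
next arrivals are
\[
  3002,\quad \mathbf{1001},\quad 3004,\quad \mathbf{1003},\quad
  3006,\quad \mathbf{1005},\quad\dots
\]
Each odd timestamp is about a thousand items from either end of the window. Yet
$1003$ is only one item away from $1001$, which arrived two operations earlier.
We want such an arrival to take constant time.

\head{Monoids}
Values come from a monoid with operator $\otimes$ and identity $\mathbf 1$.
Timestamps come from a total order. The algorithm may only copy and combine
values, and copy and compare timestamps, each at unit cost. Bookkeeping takes
place on a word RAM whose words can count the operations. For convenience, we
embed the timestamps in a dense order with extra endpoints $-\infty$ and
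$+\infty$, and call the elements of that order \emph{points}.

\head{OoO SWAG}
We use the abstract data type of~\cite{fiba}, with the bulk eviction
of~\cite{bulk} and a lookup.

\begin{definition}
An \emph{out-of-order sliding-window aggregator} (OoO SWAG) maintains an
initially empty window of \emph{items} $(t_1,v_1),\dots,(t_n,v_n)$ with
$t_1<\dots<t_n$, under these operations:
\begin{itemize}
\item $\op{insert}(t,v)$ replaces $v_i$ by $v_i\otimes v$ if $t=t_i$ for some
  $i$, and adds the item $(t,v)$ otherwise.
\item $\op{evict}(t)$ removes the item at $t$, if there is one.
\item $\op{lookup}(t)$ returns the item at $t$, if there is one.
\item $\op{bulkEvict}(t)$ removes all items with timestamp at most $t$.
\item $\op{query}()$ returns $v_1\otimes\dots\otimes v_n$, and $\op{query}(a,b)$
  returns the ordered product of the values with timestamps in $[a,b]$. An empty
  product is $\mathbf 1$.
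\end{itemize}
\end{definition}

We call the first three operations \emph{accesses} to $t$. Accesses and bulk
evictions are \emph{steps}, numbered $1,2,\dots$.

\head{Locality}
For a point $x$, let $\rank(x)$ be the number of items with timestamp at most $x$.
Define
\[
  \delta(x,y)=|\rank(x)-\rank(y)|,\qquad
  \Ball(x,\rho)=\{y:\delta(x,y)\le\rho\}.
\]
The distance $\delta$ obeys the triangle inequality, and it changes as the window
does. The out-of-order distance of $t$ is
$d=\min\{\delta(t,-\infty),\delta(t,+\infty)\}$.

If $y$ has been accessed, let $w(y)$ be the number of distinct timestamps
accessed from the latest access to $y$ onward, counting $y$. The timestamp $y$
need not be in the window. Let $w(\pm\infty)=0$. The \emph{unified distance} of a
point $t$ is
\[
  u(t)=2+\min_y\bigl(w(y)+\delta(t,y)\bigr),
\]
where $y$ ranges over $\pm\infty$ and the timestamps accessed so far. For an
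operation, we evaluate $u$ just before it starts. Choosing $y=\pm\infty$ shows
that $u\le d+2$. In the example, the arrival of $1003$ has $d=1001$ and $u\le5$.

\head{Lower Bound}
The $\Omega(\log d)$ lower bound of~\cite{fiba} comes from the cost of comparison
sorting. The same cost is incurred in applications of $\otimes$ alone, even when
all timestamps are known in advance.

\begin{theorem}\label{thm:lb}
Let $U\ge2$ be a power of two and let $m$ be a multiple of $U$. There is a fixed
sequence of $3m$ operations, in which every access has $u\le U+2$, on which any
OoO SWAG algorithm for general monoids applies $\otimes$ at least
$\frac m4\log_2U$ times.
\end{theorem}

The proof, in Appendix~\ref{app:lb}, adapts a standard argument for partial sums.
It shows that $O(\log u)$ cannot be replaced by a smaller function of $u$. It does
not say that every stream requires this much time.

\section{Pinned-Interval Aggregator (\ds)}\label{sec:algo}

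We develop the algorithm in stages. Section~\ref{sec:basic} shows how to keep
aggregates when some parts of the window are designated as cheap to update.
Section~\ref{sec:intuition} explains how to choose those parts, and
Section~\ref{sec:details} gives the full algorithm.

\subsection{Basic Structure: Nested Regions}\label{sec:basic}

Let $\emptyset=R_{-1}\subseteq R_0\subseteq R_1\subseteq\cdots$ be sets of points,
called \emph{regions}. Each is a finite union of intervals, and all sufficiently
high regions contain every point. A \emph{gap} of $R_k$ is a maximal interval
disjoint from $R_k$. Level $k$ has a 2--3 tree $T_k$ whose leaves, in time order,
are the following \emph{entries}:
\begin{itemize}
\item the items in $R_k\setminus R_{k-1}$; and
\item the gaps of $R_k$, each with the ordered product of all window values in
  that gap as its value.
\end{itemize}
Each node stores the product of the entries below it and the number of entries of
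each kind. Searching, selecting by count, splitting, joining, and taking the
product of a range of entries all take worst-case logarithmic time by the
textbook methods~\cite{ahu}.

For instance, let the timestamps $1,\dots,9$ carry the values
$\mathsf a,\dots,\mathsf i$, and write gap entries in brackets:
\[
\begin{array}{l@{\qquad}l}
R_0=[-\infty,1]\cup[5,5]\cup[9,+\infty] &
  T_0:\ \mathsf a,\ [\mathsf{bcd}],\ \mathsf e,\ [\mathsf{fgh}],\ \mathsf i\\
R_1=[-\infty,6]\cup[9,+\infty] &
  T_1:\ \mathsf b,\ \mathsf c,\ \mathsf d,\ \mathsf f,\ [\mathsf{gh}]\\
R_2=[-\infty,+\infty] &
  T_2:\ \mathsf g,\ \mathsf h.
\end{array}
\]
Evicting $\mathsf e$ affects only $T_0$. Evicting $\mathsf g$ affects $T_2$ and
then one gap entry in each lower tree.

The entries of $T_0$ account for every item exactly once, so $\op{query}()$
returns the product at the root of $T_0$. Moreover, each gap of $R_{k+1}$ lies
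inside a gap of $R_k$. This gives the rule by which all gap values are computed.
\begin{quote}
\emph{Gap rule.} If $G$ is a gap of $R_k$, then every entry of $T_{k+1}$ lies
inside $G$ or is disjoint from it, and the value of $G$ is the product of the
entries inside it.
\end{quote}

The \emph{footprint} of an access to $t$ is $\{t\}$, and that of
$\op{bulkEvict}(t)$ is $[-\infty,t]$. The \emph{level} of a step is the least
$\ell$ such that $R_\ell$ contains its footprint.

\begin{lemma}\label{lem:trees}
The trees support the following.
\begin{enumerate}
\item[(a)] \emph{Change:} find the level $\ell$ of a step and apply the step to
  the window. A bulk eviction also adds its footprint to $R_0,\dots,R_\ell$. This
  takes $O(1)$ tree operations on each of $T_0,\dots,T_\ell$.
\item[(b)] \emph{Promote:} add an interval $J\subseteq R_{k+1}\setminus R_k$ to
  $R_k$.
\item[(c)] \emph{Demote:} remove an interval $J\subseteq R_k\setminus R_{k-1}$
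  from $R_k$.
\end{enumerate}
Each of (b) and (c) takes $O(1)$ tree operations on $T_k$ and $T_{k+1}$. In all
three cases, no other tree is read or written.
\end{lemma}

\begin{proof}
(a) Test $T_0,T_1,\dots$ until no gap entry meets the footprint. An access to $t$
is carried out in $T_\ell$. Then, for $k=\ell-1,\dots,0$, recompute the gap of
$R_k$ that contains $t$ by the gap rule. For a bulk eviction, for
$k=\ell,\dots,0$, split off the entries of $T_k$ inside $[-\infty,t]$. If a
remaining gap contains $t$, shorten it to its part after $t$ and recompute it. No
entry of a higher tree meets the footprint.

(b) The items in $J$ are consecutive entries of $T_{k+1}$, and $J$ lies in one
gap $G$ of $R_k$. Cut these items out of $T_{k+1}$. In $T_k$, replace $G$ by them
and by the at most two gaps that make up $G\setminus J$, computed by the gap rule.

(c) The items in $J$ are consecutive entries of $T_k$, and no entry of $T_{k+1}$
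meets $J$. Move these items to $T_{k+1}$. In $T_k$, merge $J$ with the at most
two gaps that adjoin it, and compute the new gap by the gap rule.

In (b) and (c), the window and the other regions stay the same. Hence, so do the
entries of the other trees.
\end{proof}

\subsection{Breaking the $O(\log d)$ Barrier}\label{sec:intuition}

We will use thresholds $B_k$ with $\log B_k=\Theta(3^k)$. The goal is for $T_k$
to have at most $B_{k+1}$ entries while $R_k$ contains every point with
$u\le B_k$. A change then costs $O(\log u)$ by a geometric sum. The difficulty is
to keep the regions in this state when the operations are too cheap to pay for
moving them.

\head{Pins and Leases}
Level $k$ keeps a set $C_k$ of recently used points, its \emph{pins}. Each pin
holds a \emph{lease}, an interval that extends many more than $B_k$ items to
either side. The region $R_k$ is the union of the leases. A step of level $\ell$
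can afford to pin its timestamp on the levels $0,\dots,\ell$.

\head{Snapshots}
The levels above $\ell$ do not hear of that step. Left alone, a source that
advances by cheap steps would eventually leave its lease on a high level and
cause an expensive step. To prevent this, level $k$ repeatedly takes a snapshot
of $C_{k-1}$ and pins its members one at a time. Many pins of level $k-1$ come
and go between two snapshots. But a new pin of level $k-1$ either comes from a
step that also reaches level $k$, or lies close to an older pin of level $k-1$.
So the pins that level $k$ misses stay near the ones it has seen.

\head{Background Work}
Level $k$ handles one member of its snapshot every $\Theta(8^k)$ steps, at a cost
of $O(3^k)$. By Lemma~\ref{lem:trees}, this work is confined to $T_k$ and
$T_{k+1}$. It can therefore proceed a few instructions at a time while cheap
steps run in the lower trees. Any step that needs one of these two trees can
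afford to finish the work first.

\subsection{Using Pins and Leases}\label{sec:details}

Let $B_0=2$, and for $k\ge0$ let
\begin{equation}\label{eq:params}
  \tau_k=16\cdot8^k,\qquad Q_k=8B_k,\qquad L_k=Q_k\tau_k,\qquad
  r_k=2L_kB_k,\qquad B_{k+1}=8Q_kr_k.
\end{equation}
Level $k$ performs a background task, or \emph{chore}, once every $\tau_k$ steps.
It has at most $Q_k$ pins, its leases last at most $L_k$ steps, and their radius
is about $r_k$. Since $\log_2B_{k+1}=3\log_2B_k+3k+14$, we have
$\log B_k=\Theta(3^k)$.

Besides $T_k$, the data of level $k$ consist of:
\begin{itemize}
\item the set $C_k$ of pins, which always contains $-\infty$ and $+\infty$;
\item one lease for each pin $x$, which is a closed interval $I$ that satisfies
  \begin{equation}\label{eq:lease}
    \Ball(x,r_k)\subseteq I\subseteq\Ball(x,3r_k)
  \end{equation}
  at the time it is granted; and
\item for $k\ge1$, the set $S_k$ of points that remain from the latest snapshot.
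\end{itemize}
A level is \emph{blank} if its only pins are $\pm\infty$, both leases are
$[-\infty,+\infty]$, and $S_k$ is empty. Initially, all levels are blank.

\begin{figure}[t]
\begin{lstlisting}
fun step(op)                        // op is step number $i$
  $\ell$ $\gets$ the level of op
  apply the change for op
  if op is bulkEvict($t$)
    on levels $0,\dots,\ell$, extend the lease of $-\infty$ to include $[-\infty,t]$
    $x$ $\gets$ $-\infty$
  else
    $x$ $\gets$ the timestamp of op
  for $k$ $\gets$ $\ell$ down to 0                // the main loop
    if $n\le r_k/32$ then reset($k$) else pin($k$, $x$)
  if $\nu(i)=3k+3$ for some $k\ge0$
    chore($k$)

fun chore($k$)
  if $n\le r_k/32$ then reset($k$) and return
  renew($k$, the pin in $C_k$ whose lease is oldest)
  if $k\ge1$
    if $S_k$ is empty then $S_k$ $\gets$ $C_{k-1}$     // snapshot
    remove any point $x$ from $S_k$ and call pin($k$, $x$)

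fun pin($k$, $x$)
  add $x$ to $C_k$ if absent, and mark it as most recently pinned
  renew($k$, $x$)
  if $|C_k|>Q_k$
    drop the least recently pinned point other than $\pm\infty$, with its lease

fun renew($k$, $x$)
  grant $x$ a new lease on level $k$, then cancel its old lease, if any

fun reset($k$)
  grant $-\infty$ and $+\infty$ the lease $[-\infty,+\infty]$ on level $k$
  discard the other leases and pins of level $k$, and empty $S_k$
\end{lstlisting}
\caption{\ds{}: algorithm. Here $\nu(i)$ is the number of trailing zeros of $i$
in binary, and $n$ is the current window size.}
\label{fig:algo}
\end{figure}

Figure~\ref{fig:algo} gives the algorithm. Whenever a lease is granted or
canceled, promotions or demotions keep $R_k$ equal to the union of the leases.
Chores renew old leases because updates alter how many items a lease contains.
Resets keep the space linear when the window shrinks. The figure shows each chore
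as running at once. This defines the behavior of the algorithm, and
Appendix~\ref{app:background} spreads the work over later steps without altering
any outcome.

We can now state the main results. Their proofs are in
Appendix~\ref{app:proofs}.

\begin{theorem}\label{thm:correct}
After any sequence of steps of \ds{}, the trees hold exactly the items
$(t_1,v_1),\dots,(t_n,v_n)$ of the window, and $\op{query}()$ returns
$v_1\otimes\dots\otimes v_n$.
\end{theorem}

\begin{theorem}\label{thm:main}
For any monoid, \ds{} is deterministic, uses $O(n+1)$ space, and has the
following worst-case costs for each individual operation:
\begin{itemize}
\item $\op{query}()$ takes $O(1)$ time;
\item $\op{insert}(t,v)$, $\op{evict}(t)$, and $\op{lookup}(t)$ take
  $O(\log u(t))$ time, and hence $O(\log(d+2))$ time; and
\item $\op{bulkEvict}(t)$ takes $O(\log(m+2))$ time if it removes $m$ items.
\end{itemize}
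\end{theorem}

Ignoring the values, Theorem~\ref{thm:main} gives a comparison-based dictionary
that meets the unified bound on every search, insertion, and deletion.

\section{Window Sharing}\label{sec:sharing}

As in~\cite{fiba}, range queries let many subwindows share one data structure.
To answer $\op{query}(a,b)$, we call $\op{agg}(0,[a,b])$. The function
$\op{agg}(k,J)$ takes an interval $J$ disjoint from $R_{k-1}$ and computes the
product of the entries of $T_k$ that lie inside $J$. At either end of $J$, there
may be a gap $G$ of $R_k$ that meets $J$ without lying inside it. For each such
gap, the function multiplies by $\op{agg}(k+1,J\cap G)$ on the corresponding side.

\begin{theorem}\label{thm:range}
The operation $\op{query}(a,b)$ returns the ordered product of the values in
$[a,b]$, in worst-case $O(\log u(a)+\log u(b))$ time.
\end{theorem}

\begin{proof}
Since $J$ avoids $R_{k-1}$, each item in $J$ is an entry of $T_k$ or lies in one
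gap of $R_k$. Correctness follows by induction on the recursion.

For $k\ge1$, the argument $J$ is the intersection of $[a,b]$ with a gap of
$R_{k-1}$, and that gap contains every gap of $R_k$ that meets $J$. So, on every
level, a gap that causes a recursive call meets $[a,b]$ without lying inside it,
and must contain $a$ or $b$. Hence there are at most two calls per level, and none
above the least $\ell$ with $a,b\in R_\ell$. By Lemmas~\ref{lem:small}
and~\ref{lem:schedule}, the time is $O(3^\ell)$. By Lemma~\ref{lem:level}, either
$\ell=0$ or $\max\{u(a),u(b)\}>B_{\ell-1}$.
\end{proof}

A range query is not an access, but a client may look up its endpoints to make
them recent. Suppose it does so for $q$ subwindows once per round, each round has
$O(q)$ accesses, and each endpoint is within distance $O(1)$ of its value in the
previous round. From the second round on, each subwindow then costs worst-case
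$O(\log(q+1))$ time, whatever its size and position.

\section{Results for Common Workloads}\label{sec:results}

This section applies Theorem~\ref{thm:main} to the kinds of workload studied
in~\cite{fiba,bulk}.

\subsection{Varying Distance}

The distance benchmark of~\cite{fiba} fills the window with high timestamps and
then alternates between evicting the oldest item and inserting just below the $d$
highest. For $d\le n/2$, FiBA takes $\Omega(\log d)$ time per round, since its
search starts at an end of the window. But each insertion lands beside the
previous one, so $u\le4$ after the first round. Thus \ds{} takes worst-case $O(1)$
time per round for every $d$. The case $d=0$ is the in-order window.

More generally, suppose the accesses come from several sources, which the
algorithm need not be able to tell apart. For the $i$th access, suppose the
previous access of the same source was the $(i-h_i)$th, and let $g_i$ be the
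distance between the two timestamps. For the first access of a source, let
$h_i=1$ and $g_i=d$.

\begin{corollary}
The $i$th access takes worst-case $O(\log(2+g_i+h_i))$ time. If source $s$ makes
$m_s$ of the $m$ accesses, their total time is
\[
  O\Bigl(m+\sum_s m_s\log\frac m{m_s}+\sum_i\log(1+g_i)\Bigr).
\]
\end{corollary}

\begin{proof}
We have $u\le2+g_i+h_i$. The $h_i$ of source $s$ sum to at most $m$, so by
concavity their logarithms sum to at most $m_s\log(m/m_s)$.
\end{proof}

The cost thus depends on the entropy of the mix of sources and on how far each
source jumps. After the first access of a source, its lag plays no part.

\subsection{Bursts}

Theorem~\ref{thm:main} makes the amortized bulk-eviction bound of~\cite{bulk} hold
in the worst case. The same happens for bulk insertion, with no extra algorithm.

\begin{corollary}
Consider a batch of $m$ items with increasing timestamps, and let $d$ be the
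number of window items later than the first of them. Inserting the batch item by
item takes worst-case $O(m\log(2+d/m))$ time.
\end{corollary}

\begin{proof}
The first insertion has $u\le d+2\le(2+d/m)^m$. Each later one has $u\le3+g$,
where $g$ is its distance from the previous timestamp of the batch. These
distances count disjoint sets of the $d$ items, so they sum to at most $d$. The
bound follows by concavity.
\end{proof}

\section{Related Work}\label{sec:related}

Our work draws on three areas: window aggregation, finger trees, and dictionaries
with the unified bound.

\head{Sliding-Window Aggregation}
DABA~\cite{daba} takes worst-case constant time but requires in-order data. The
Reactive Aggregator~\cite{reactive} allows out-of-order eviction at logarithmic
cost. FiBA~\cite{fiba} and its bulk extension~\cite{bulk} are the closest
algorithms, and we take the problem and the use of range queries for sharing from
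them. They are simpler than \ds{} and have been shown to be fast in practice.
Truviso~\cite{truviso} handles sources that lag behind one another by running a
query per source and consolidating the results. In contrast, \ds{} needs no source
labels, and it combines interleaved sources in timestamp order.

\head{Finger Trees}
Fingers go back to Guibas et al.~\cite{guibas}. Kaplan and Tarjan~\cite{kt} give
sorted lists with worst-case $O(\log d)$ updates at distance $d$ from an end. They
do not treat aggregates, but their lists would be a natural starting point if only
the $O(\log d)$ consequence of Theorem~\ref{thm:main} were wanted. In \ds{}, every
recent timestamp acts as a finger.

\head{The Unified Bound}
Iacono~\cite{iacono} introduced the bound, and B\u{a}doiu et al.~\cite{bcdi} met
it in the amortized sense for searches, insertions, and deletions. The use of
trees of doubly exponential size comes from this work. Keeping recently used
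blocks of keys at each scale is the rule of Derryberry's cache-splay
tree~\cite{derryberry}; see~\cite{cqw} for the status of its analysis. Our regions
and our replacement rule for pins follow that idea.

The strongest earlier result is that of Cao, Qi, and Wang~\cite{cqw}, whose binary
search tree meets the unified bound in total, also with insertions and deletions.
Since a search tree can store subtree products, we regard the amortized form of
our bound for accesses as essentially theirs. They bound a single search by a
scale defined from a grid of blocks. That scale can be large for adjacent keys on
opposite sides of a block boundary, so it is bounded by the unified bound only in
total. Centered leases and background snapshots remove this amortization. On the
other hand, \ds{} is not in the binary-search-tree model.

Worst-case guarantees were known for the working-set bound
alone~\cite{bcdi,layered}. The general de-amortization of Bose et
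al.~\cite{deamortize} limits each access to $O(\log n)$ time, not to its own
adaptive bound.

\section{Conclusion}\label{sec:concl}

\ds{} aggregates an out-of-order window over any monoid in worst-case $O(\log u)$
time per update. This turns FiBA's amortized $O(\log d)$ bound into a guarantee
for each operation, and lowers it to a constant when late data arrive in a few
orderly runs. The bounds for bulk operations also become worst-case, and range
queries become cheaper. It remains open whether the constants can be made
competitive with FiBA in practice, and whether a single binary search tree can
meet the unified bound on every operation.

\appendix

\section{Operator Lower Bound}\label{app:lb}

This appendix proves Theorem~\ref{thm:lb}. We apply the information-transfer
argument of P\u{a}tra\c{s}cu and Demaine~\cite{pd} to the bit-reversal order, which
Wilber~\cite{wilber} used for search trees.

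\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Use the free monoid, and give each insertion a new letter as its value. The
sequence has $m/U$ phases. In round $s=0,\dots,U-1$ of a phase, insert at the
timestamp whose $\log_2U$ bits are those of $s$ reversed, and then query. After
the last round, evict all $U$ items. The window never exceeds $U$ items, so
$u\le U+2$.

Fix a phase. A value is \emph{born} when it is inserted or is computed by
$\otimes$; copying does not alter its birth. A \emph{use} is an occurrence of a
value as an operand. Consider a block of rounds $\{c2^h,\dots,(c+1)2^h-1\}$ with
$h\ge1$, and let $H_1$ and $H_2$ be its first and second halves. In timestamp
order, the letters inserted in $H_1$ alternate with those inserted in $H_2$.

Unfold the computation of the last answer of the block into a binary tree. Each
node is a contiguous subword of that answer. Take a letter inserted in $H_1$.
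Along the path from its leaf to the root, births never move backward in time, and
they start in $H_1$ and end in $H_2$. So some value containing the letter is born
in $H_1$ and used in $H_2$. This value contains no letter of $H_2$, and hence no
second letter of $H_1$. The block therefore has at least $2^{h-1}$ distinct uses
in $H_2$ of values born in $H_1$.

A use is counted for at most one block, the smallest one that contains both the
birth and the use. Summing over the blocks gives $\frac U2\log_2U$ uses per
phase. Each application of $\otimes$ accounts for two uses.
\end{proof}

\section{\ds{} Correctness \& Complexity}\label{app:proofs}

This appendix proves Theorems~\ref{thm:correct} and~\ref{thm:main}. Until the
final proof, chores run at once, as in Figure~\ref{fig:algo}.

An \emph{event} is either the change made by a step, including any extension of
leases, or a call of \op{pin}, \op{renew}, or \op{reset} made directly by
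\op{step} or \op{chore}. A snapshot and the removal of a point from $S_k$ belong
to the \op{pin} event that follows them. A \emph{moment} is a time between events,
and the \emph{current step} is the one whose change came last. Level $k$ is
\emph{stale} from the change of a bulk eviction of level at least $k$ until the
main loop has handled level $k$. No level is stale between steps.

From~\eqref{eq:params}, we have $r_k=16B_k^2\tau_k$, and so
\begin{equation}\label{eq:ineq}
\begin{gathered}
  256B_k^2\le r_k,\qquad L_k\le r_k/4,\qquad
  \textstyle\sum_{h\le k}r_h\le2r_k,\\
  \text{and, for $k\ge1$,}\qquad
  Q_{k-1}\tau_k\le B_k,\qquad 4r_{k-1}\le B_k,\qquad
  \textstyle2\sum_{h<k}Q_h\le B_k.
\end{gathered}
\end{equation}
We use these inequalities freely, along with three observations.
\begin{itemize}
\item[(O1)] Over any period, neither $n$ nor any distance $\delta(x,y)$ grows by
  more than the number of distinct timestamps inserted.
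\item[(O2)] A lease on level $k$ lives through at most $L_k$ changes. Indeed,
  there are at most $Q_k$ leases at any moment, and a chore cancels the oldest one
  every $\tau_k$ steps.
\item[(O3)] After $\op{pin}(k,x)$, the point $x$ stays in $C_k$ as long as level
  $k$ is not reset and fewer than $Q_k-2$ other distinct points are pinned there.
\end{itemize}

\subsection{The Regions}

The lemmas of this subsection concern only the window, the pins, and the leases,
with $R_k$ defined as the union of the leases of level $k$. They do not refer to
the trees, and they hold for \emph{any} choice of leases that
satisfies~\eqref{eq:lease}. Such a choice always exists, for instance the closure
of $\Ball(x,r_k)$. The leases granted by a reset satisfy~\eqref{eq:lease} because
$n\le r_k$.

\begin{lemma}\label{lem:small}
At every moment, the lease of a pin $x\in C_k$ lies in $\Ball(x,4r_k)$ and
contains at most $7r_k$ items. The items in $R_k$ and the gaps of $R_k$ together
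number at most $B_{k+1}$.
\end{lemma}

\begin{proof}
When granted, the lease lies in $\Ball(x,3r_k)$, so it contains at most $6r_k+1$
items. An extension of the lease of $-\infty$ adds only points of rank $0$, and no
items. By (O1) and (O2), the radius and the number of items each grow by at most
$L_k\le r_k/4$. Thus $R_k$ has at most $7Q_kr_k$ items and at most $Q_k$ gaps.
\end{proof}

In particular, a step of level less than $k$ removes at most $B_k$ items.

\begin{lemma}\label{lem:large}
At every moment when level $k$ is not stale,
\begin{enumerate}
\item[(a)] the lease of $-\infty$ on level $k$ contains $\Ball(-\infty,r_k/2)$;
  and
\item[(b)] $\Ball(x,r_k/4)\subseteq R_k$ for every $x\in C_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The main loop replaces this lease after every bulk eviction of level at
least $k$. So each change since it was granted removed at most $B_k$ items. A point
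that now has rank at most $r_k/2$ then had rank at most $r_k/2+L_kB_k=r_k$, and
lies in the lease by~\eqref{eq:lease}.

(b) Let $\delta(x,y)\le r_k/4$, and consider the changes since the lease of $x$
was granted. Suppose one of them was $\op{bulkEvict}(t)$ with
$t\ge\min\{x,y\}$. Then $\min\{x,y\}$ now has rank at most $L_k\le r_k/4$. Hence
$\rank(y)\le r_k/2$, and (a) applies. Otherwise, no bulk eviction affected
$\delta(x,y)$. This distance was then at most $r_k/4+L_k\le r_k$ at the time of
the grant, so $y$ lies in the lease of $x$.
\end{proof}

The next lemma is the central one. It says that snapshots suffice for level $k$ to
keep up with level $k-1$.

\begin{lemma}\label{lem:track}
Let $k\ge1$. At every moment, for each $x\in C_{k-1}\cup S_k$ there is a
$z\in C_k$ with $\delta(x,z)\le r_k/16$. If $n>r_k/16$, then $z$ can be chosen as
the argument of one of the last $4B_k+1$ calls of \op{pin} on level $k$.
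\end{lemma}

\begin{proof}
We use induction on $k$. If $n\le r_k/16$, take $z=-\infty$. Otherwise, let $i$ be
the current step, so that $i\ge n>2B_k$. By (O1), the window has had more than
$r_k/16-2B_k\ge r_k/32$ items ever since the change of step $i-2B_k$. So level $k$
has not been reset in that time.

The steps $i-2B_k,\dots,i-1$ include at least $2Q_{k-1}$ chores on level $k$. Each
removes a point from $S_k$, and $|S_k|<Q_{k-1}$ at every moment, so at least two of
them take a snapshot. Let $E$ be the second most recent snapshot on level $k$. It
was taken in step $i-2B_k$ or later.

Call a point an \emph{anchor} if it has been pinned on level $k$ since $E$. A step
calls \op{pin} at most twice per level, so there have been at most $4B_k+1$ such
calls on level $k$. By (O3), every anchor is still in $C_k$. Every point copied by
$E$ is an anchor, because the next snapshot was taken only after $S_k$ ran empty.

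Let $X$ be the set of points that have belonged to $C_{k-1}$ at some time since
$E$. It includes the present $C_{k-1}\cup S_k$. A point of $X$ that was not copied
by $E$ was pinned on level $k-1$ in a later step, so $X$ has at most $4B_k$
non-anchors. Let $x$ be one of them, and consider the first call
$\op{pin}(k-1,x)$ after $E$. There are three possible callers.
\begin{itemize}
\item The main loop of a step of level at least $k$. It has just called
  $\op{pin}(k,x)$, which makes $x$ an anchor. So this case does not occur.
\item The main loop of a step of level exactly $k-1$. Since $-\infty$ is an
  anchor, the step is an access to $x$, and so $x\in R_{k-1}$ just before the call.
  By Lemma~\ref{lem:small}, $x$ is then within distance $4r_{k-1}$ of a member of
  $C_{k-1}$.
\item A chore on level $k-1$, which requires $k\ge2$. Just before the event,
  $x\in C_{k-2}\cup S_{k-1}$. By induction, $x$ is then within distance
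  $r_{k-1}/16$ of a member of $C_{k-1}$.
\end{itemize}
So when $x$ joined $X$, it was within distance $B_k$ of a point that had joined
earlier. By (O1), that distance is now at most $3B_k$. Following these links
backward from any point of $X$ reaches an anchor after at most $4B_k$ links. The
total distance is at most $12B_k^2\le r_k/16$.
\end{proof}

\begin{lemma}\label{lem:nest}
Let $k\ge1$. At every moment, $R_{k-1}\subseteq R_k$. If level $k$ is not stale,
then moreover $\Ball(x,4r_{k-1})\subseteq R_k$ for every $x\in C_{k-1}$.
\end{lemma}

\begin{proof}
Suppose level $k$ is not stale. Since $4r_{k-1}+r_k/16\le r_k/4$, the second claim
follows from Lemmas~\ref{lem:track} and~\ref{lem:large}(b). It implies the first
by Lemma~\ref{lem:small}. If level $k$ is stale, then so is level $k-1$, because
the main loop runs downward. The two regions were nested at the end of the
previous step, and the same footprint has been added to both.
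\end{proof}

\begin{lemma}\label{lem:level}
Between steps, every point $t$ with $u(t)\le B_k$ lies in $R_k$.
\end{lemma}

\begin{proof}
Choose $y$ with $w(y)+\delta(t,y)\le B_k$. If $y=\pm\infty$ or $n\le r_k/4$, then
$t$ is within distance $r_k/4$ of one of the pins $\pm\infty$, and
Lemma~\ref{lem:large}(b) applies.

Otherwise, let step $j$ be the latest access to $y$. At most $B_k$ distinct
timestamps have been accessed since. By (O1), the window has had more than
$r_k/4-B_k>r_k/16$ items ever since the change of step $j$. So none of the levels
$0,\dots,k$ has been reset in that time.

At the end of step $j$, the point $y$ is the one most recently pinned on level
$0$. Apply Lemma~\ref{lem:track} at that moment to the levels $1,\dots,k$ in turn.
This gives a point $z\in C_k$ with
\[
  \delta(y,z)\le\sum_{h=1}^kr_h/16\le r_k/8
\]
that was the argument of one of the last $4B_k+1$ calls of \op{pin} on level $k$.
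For $k=0$, take $z=y$.

We claim that $z$ is still in $C_k$. Chores only pass points upward from one level
to the next. Hence a point pinned on level $k$ after step $j$ is $-\infty$, or was
accessed after step $j$, or belonged to one of
$C_0,\dots,C_{k-1},S_1,\dots,S_k$ at the end of step $j$. There are at most
$1+B_k+2\sum_{h<k}Q_h\le2B_k+1$ such points. In all, at most $6B_k+1<Q_k-2$
distinct points have been pinned on level $k$ after $z$, and (O3) proves the claim.

By (O1), we now have $\delta(t,z)\le B_k+(r_k/8+B_k)\le r_k/4$. So $t\in R_k$ by
Lemma~\ref{lem:large}(b).
\end{proof}

The last lemma of this subsection keeps a lease from being broken into many
pieces by the others.

\begin{lemma}\label{lem:pieces}
At every moment, each maximal interval of $R_k$ that contains neither $-\infty$
nor $+\infty$ contains at least $r_k/2$ items.
\end{lemma}

\begin{proof}
Such an interval contains the lease $I$ of some pin $x$, and $I$ is disjoint from
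the lease of $-\infty$. Since $+\infty\notin I$, condition~\eqref{eq:lease} shows
that more than $r_k$ items followed $x$ when $I$ was granted, and that the first
$r_k$ of them lay in $I$.

Suppose a bulk eviction has since removed an item at a point $z\in I$. From then
on, $\rank(z)\le L_k$. If level $k$ is not stale, Lemma~\ref{lem:large}(a) puts
$z$ in the lease of $-\infty$. If it is stale, the same conclusion holds: either
that bulk eviction is the current step, whose extension covers $z$, or
Lemma~\ref{lem:large}(a) applies at the end of the previous step. This contradicts
disjointness. So $I$ has lost at most one item per change, and at most
$L_k\le r_k/4$ in all.
\end{proof}

\subsection{The Cost of an Event}

Level $k$ keeps its pins in a balanced search tree, threaded by two doubly linked
lists that order them by last pinning and by age of lease. It also keeps the bare
set $C_k$ in a balanced tree that is updated by path copying~\cite{st}. A snapshot
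is then a copy of one root pointer, and points are removed from it by path copying
as well.

Finally, a balanced tree holds the endpoints of the leases in sorted order, with
left endpoints first in case of ties. Left endpoints have weight $+1$ and right
endpoints have weight $-1$. Each node stores the sum and the minimum prefix sum of
the weights below it. The gaps of $R_k$ begin exactly at the endpoints, other than
the last, where the prefix sum is zero. So the next gap after a given point can be
found in $O(\log Q_k)$ time. Each update to these structures takes
$O(\log Q_k)=O(3^k)$ time.

\begin{lemma}\label{lem:event}
A \op{pin}, \op{renew}, or \op{reset} event on level $k$ can be carried out in
$O(3^k)$ time, so that its lease satisfies~\eqref{eq:lease} and the trees remain
as defined in Section~\ref{sec:basic}. Apart from reading the root pointer of
$C_{k-1}$ for a snapshot, it touches only $T_{k+1}$ and the data of level $k$.
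\end{lemma}

\begin{proof}
We use induction over the events, so all earlier leases satisfy~\eqref{eq:lease}
and the trees are correct before the event. Changes keep the trees correct by
Lemmas~\ref{lem:trees}(a) and~\ref{lem:nest}. By Lemma~\ref{lem:small}, an
operation on $T_k$ or $T_{k+1}$ takes $O(\log B_{k+2})=O(3^k)$ time.

\emph{Choosing the lease.} A reset has no choice to make. Otherwise, let $x$ be the
point that is to receive a lease. We first note that
\begin{equation}\label{eq:inside}
  \Ball(x,3r_k)\subseteq R_{k+1}.
\end{equation}
To see this, imagine completing the event with any lease that
satisfies~\eqref{eq:lease}. Afterward, $x\in C_k$ and level $k+1$ is not stale, so
Lemma~\ref{lem:nest} gives~\eqref{eq:inside}. The event alters neither the window
nor $R_{k+1}$, so~\eqref{eq:inside} also holds before it.

For $h\in\{k,k+1\}$, let $b_h$ be the timestamp of the $(r_k+1)$st item of $T_h$
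strictly after $x$, or $+\infty$ if there is none. Define $a_h$ symmetrically,
counting backward from $x$. We grant the lease
\[
  I=[a,b],\qquad a=\max\{a_k,a_{k+1}\},\qquad b=\min\{b_k,b_{k+1}\}.
\]
More than $r_k$ items lie strictly between $x$ and any point outside $I$, so
$\Ball(x,r_k)\subseteq I$. Suppose that $\delta(x,b)>3r_k$. Then the first $3r_k$
items after $x$ lie in the open interval $(x,b)$, and in $R_{k+1}$
by~\eqref{eq:inside}. So each is stored in $T_k$ or $T_{k+1}$, or lies in
$R_{k-1}$. But $(x,b)$ contains at most $r_k+r_k+B_k<3r_k$ such items, a
contradiction. The same argument with the last $3r_k$ items before $x$ gives
$\delta(a,x)\le3r_k$. Thus $I$ satisfies~\eqref{eq:lease}.

\emph{Moving the items.} Let $R$ and $R'$ be the region of level $k$ before and
after the event, and let $I$ be the new lease. We promote each maximal interval of
$I\setminus R$. This is allowed because $I\subseteq R'\subseteq R_{k+1}$ by
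Lemma~\ref{lem:nest}. In a reset, nothing leaves the region. Any other event
cancels at most one lease $I'$, since \op{pin} drops a point only when $x$ is new.
We demote each maximal interval of $I'\setminus R'$. This is allowed because
$R_{k-1}\subseteq R'$, again by Lemma~\ref{lem:nest}.

Two consecutive intervals of $I\setminus R$ are separated by a maximal interval of
$R$ that lies inside $I$ and contains neither $-\infty$ nor $+\infty$. Each
separator has at least $r_k/2$ items by Lemma~\ref{lem:pieces}, while $I$ has at
most $7r_k$. So there are at most $15$ promotions. The same argument for $I'$ and
$R'$ gives at most $15$ demotions. The tree of endpoints finds these intervals, and
Lemma~\ref{lem:trees} moves each in $O(3^k)$ time using only $T_k$ and $T_{k+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:correct}]
By Lemma~\ref{lem:event}, all leases satisfy~\eqref{eq:lease}, so the regions are
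nested by Lemma~\ref{lem:nest}. By Lemma~\ref{lem:large}(b), between steps $R_k$
contains every point once $r_k\ge4n$, so every step has a level. By
Lemmas~\ref{lem:trees} and~\ref{lem:event}, the trees are as defined in
Section~\ref{sec:basic} at every moment. In particular, the root of $T_0$ holds the
product of the window. Lemma~\ref{lem:schedule} shows that deferring the chores
alters no result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:trees}, \ref{lem:small}, and~\ref{lem:event}, the change and
the main loop of a step of level $\ell$ take $\sum_{k\le\ell}O(3^k)=O(3^\ell)$ time
and touch only the levels $0,\dots,\ell+1$. By Lemma~\ref{lem:schedule}, chores add
$O(3^\ell)$ to this. The cost is constant if $\ell=0$, and $O(\log B_{\ell-1})$
otherwise.

If $\ell\ge1$, some point of the footprint lies outside $R_{\ell-1}$, and it has
$u>B_{\ell-1}$ by Lemma~\ref{lem:level}. For an access, that point is $t$. For a
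bulk eviction of $m$ items, every point of the footprint has rank at most $m$, and
hence $u\le m+2$. This gives both update bounds. The operation $\op{query}()$ reads
only the root of $T_0$. The space bound is Lemma~\ref{lem:space}.
\end{proof}

\section{Background Cost and Space}\label{app:background}

A chore on level $k$ costs $O(3^k)$ and may fall on a step of level $0$. This
appendix shows how to defer its work, and then bounds the space.

\begin{lemma}\label{lem:schedule}
The chores can be scheduled so that every step, query, and chore reads and writes
the same data as in Figure~\ref{fig:algo}, and an operation that itself touches
only the levels $0,\dots,h$ spends $O(3^h)$ time on chores.
\end{lemma}

\begin{proof}
Chores on level $0$ run at once. For $k\ge1$, the call $\op{chore}(k)$ only
\emph{issues} the chore: it records $n$ and the root pointer of $C_{k-1}$, and
creates a suspended computation. By Lemma~\ref{lem:event}, this computation has
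$O(3^k)$ instructions and touches only the levels $k$ and $k+1$. If level $k$ is
blank and $n\le r_k/32$, the chore would have no effect and is skipped. Suspended
chores advance by two rules.
\begin{enumerate}
\item Step $i$ runs $c$ instructions of the unfinished chore on level $\nu(i)$, if
  there is one. Here $c$ is a sufficiently large constant.
\item Before a step or query touches level $k$, it completes any unfinished chores
  on the levels $k-1$ and $k$. Issuing a chore does not count as touching a level.
\end{enumerate}
The value $\nu(i)$ can be computed in constant time~\cite{fw}. So the first rule
costs $O(1)$, and the second costs $\sum_{k\le h}O(3^k)=O(3^h)$.

Suppose step $i$ issues a chore on level $k\ge1$. Chores on the levels $k-1$ and
above start only in steps divisible by $8^k$, so the next one comes no earlier than
step $i+8^k$. Strictly between $i$ and $i+8^k$, there are $8^k/2^{k+1}=4^k/2$ steps
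$j$ with $\nu(j)=k$. They run up to $c\,4^k/2$ instructions of the chore, which
finishes it if $c$ is large enough.

Consequently, when a chore starts on level $k$, all earlier chores on the levels
up to $k+1$ are finished. So the pointer it records is current, and no earlier
chore has work left on the levels it touches. Later chores on the levels $k-1$,
$k$, and $k+1$ start only after it is finished, and by the second rule, no step or
query touches its two levels before then. Thus any two computations that touch a
common level run in their original order without overlap, and the outcome is that
of Figure~\ref{fig:algo}.
\end{proof}

We count as space the records reachable from the data structure. A discarded tree
is put on a free list whole and taken apart as its nodes are reused, as
in~\cite{bulk}. The path-copied trees use reference counts for this purpose. This
adds $O(1)$ time to each allocation.

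\begin{lemma}\label{lem:space}
Between steps, \ds{} occupies $O(n+1)$ space.
\end{lemma}

\begin{proof}
We claim that if $k\ge1$ and $n\le r_k/64$, then level $k$ is blank and has no
unfinished chore. If no main loop or chore has ever found more than $r_k/32$ items
when testing level $k$, then the level has always been blank and all its chores
were skipped. Otherwise, let $s$ be the last step in which this happened. If a
later step had level at least $k$, it completed any chore on level $k$ and reset
the level. If not, each later step removed at most $B_k$ items, so more than
$r_k/(64B_k)=B_k\tau_k/4\ge2\tau_k$ steps have passed since $s$. In that time, a
chore on level $k$ was issued and finished, or was skipped, leaving the level
blank. In both cases, all subsequent chores on level $k$ were skipped. This proves
the claim.

Let $K$ be the least $k\ge1$ with $n\le r_k/64$. All levels from $K$ upward are
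blank, and the trees above $T_K$ are empty, so we do not store the levels above
$K$. Each item is stored in exactly one tree. Apart from its items, a level $k<K$
takes $O(Q_k)$ space, including its snapshot and any unfinished chore, and level
$K$ takes $O(1)$. Since $Q_k\le r_k<64n$ for $1\le k<K$, these terms sum to
$O(n+1)$ by~\eqref{eq:ineq}.

The level records are reached through an array that is resized by incremental
copying. The value of $K$ changes by at most one per step, except in a bulk
eviction of $m$ items with $K=O(\log m)$, which can afford to rebuild the array.
All parameters in~\eqref{eq:params} are powers of two and are stored by their
exponents, so a new blank level is set up in constant time.
\end{proof}

\end{document}
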